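\documentclass[prb,aps,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\parL}[1]{\medskip\noindent\textbf{\textit{#1}}---}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tot}{\mathrm{tot}}

\begin{document}

\title{Quantum Hall Wedding Cakes with Arbitrarily Many Abelian and Non-Abelian Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one trap can hold arbitrarily many distinct fractional quantum Hall plateaux of lattice bosons. For $k$ species in a flat Chern band, with a repulsion that penalizes more than $r$ particles on a site, a weak and slowly varying potential produces layers at fillings $\nu=rp/(p+1)$, $p=1,\dots,k$, with explicit boundaries. These are the fillings of the Laughlin and Halperin states for $r=1$, and of non-Abelian clustered states for $r\ge2$. In every large enough box inside a layer, the density and the finite-difference St\v{r}eda response take their fractional values to any prescribed accuracy, at zero or low temperature. We also obtain the Abelian cake for hard-core bosons with nearest-neighbor Hofstadter hopping at small flux. The proof rests on a sharp incompressibility inequality for multicomponent clustered states. It assumes neither a many-body gap nor the local density approximation.
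\end{abstract}

\maketitle

\parL{Introduction}%
Trapped bosons in an optical lattice form concentric Mott plateaux, so that one density image displays a cut through the phase diagram~\cite{jaksch,folling}. Cooper \textit{et al.} predicted a similar profile for rotating gases in the fractional quantum Hall (FQH) regime, by inserting numerical energies into the local density approximation~\cite{cooper}. Small FQH droplets have since been prepared in an optical lattice~\cite{leonard}. Recently, Van Bastelaere \textit{et al.} found an FQH wedding cake in tensor network simulations of hard-core Hofstadter bosons on a $90\times7$ cylinder~\cite{source}. It has two fractional plateaux, the Laughlin-$1/2$ phase and its particle-hole conjugate. They left open the extension to more layers, to richer topological orders and to planar traps.

The rigorous results that we know of concern one phase at a time. Continuum wave functions containing a Laughlin factor cannot exceed the Laughlin density on large scales~\cite{lry,thoma}, which determines their least energy in a trap~\cite{ry}. Uniform gaps have now been proved for the continuum parent Hamiltonians of Laughlin states and of the bosonic Moore--Read state~\cite{openai,scheer,seidel}. Two obstacles separate these results from a cake. A trapped cloud need not have a global gap. Moreover, non-Abelian wave functions are sums of products, to which Coulomb-gas estimates do not directly apply.

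In this work, we prove that planar lattice models have cakes with any number of layers, including layers at non-Abelian fillings. The main step is a set of linear inequalities for the densities of low-energy states, obtained by applying Jensen's formula to a moving cluster of particles. The inequalities define a polytope, and the layers correspond to its vertices. We then derive the local Hall response of each layer.

\parL{Model and methods}%
We identify the sites $x\in\Z^2$ with complex numbers. For $\alpha\le1/2$ flux quanta per plaquette, the lowest Landau level $\mathcal L_\alpha$ consists of the square-integrable functions $f(z)e^{-\pi\alpha|z|^2/2}$ with $f$ entire. Its reproducing kernel is
\[
G(z,w)=\alpha\, e^{\pi\alpha(z\bar w-|z|^2/2-|w|^2/2)} .
\]
Let $\sigma:\mathcal L_\alpha\to\ell^2(\Z^2)$ be the restriction to the lattice. The plane wave of wave vector $2\pi m$, projected to $\mathcal L_\alpha$, has norm $e^{-\pi|m|^2/2\alpha}$. Poisson summation therefore gives
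\begin{equation}\label{frame}
\|\sigma^\dagger\sigma-1\|\le\vartheta(\alpha):=\sum_{m\in\Z^2\setminus\{0\}}e^{-\pi|m|^2/2\alpha}<\tfrac15 .
\end{equation}
Let $P$ project on the range of $\sigma$, and put $Q=1-P$. The matrix $\sigma\sigma^\dagger$ has entries $G(x,y)$ and spectrum in $\{0\}\cup[\frac45,\frac65]$. By the Combes--Thomas estimate~\cite{ct}, $P$ and the pseudo-inverse $G^+$ of this matrix have exponentially decaying entries.

We consider $k$ species of bosons $a_{j,x}$ on a finite set $\Lambda\subset\Z^2$, with at most $n_{\max}$ particles per site:
\begin{align}\label{H}
H={}&t\sum_{j}\sum_{x,y}h_j(x,y)\,a^\dagger_{j,x}a_{j,y}+\sum_x v(n_x)\nonumber\\
&-\sum_{j,x}\mu_j(x)\,n_{j,x},\qquad n_x=\sum_j n_{j,x}.
\end{align}
Species $j$ sees the flux $\alpha_j$, and $P,Q,G$ are taken at that flux when they act on it. The Hermitian matrix $h_j$ decays exponentially and satisfies $h_jP=0$ and $h_j\ge Q$. One example is $h_j=Q$. Another is the Kapit--Mueller hopping~\cite{km}, with its flat band placed at zero and its band gap normalized to one. Nearest-neighbor hopping is treated in Theorem~\ref{thm2}.

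We fix an integer $1\le r\le n_{\max}$ and assume $0<\alpha_j<1/(r+1)$. All $\alpha_j$ equal a common value $\alpha$, except that for $r=1$ we allow any fluxes with $k\max_j\alpha_j\le(k+1)\min_j\alpha_j$. For a vector $\rho$ of densities per site, let $\rho_\tot=\sum_j\rho_j$ and $K_{jl}=1+\delta_{jl}$, so that $(K\rho)_j=\rho_j+\rho_\tot$. The densities of layer $p\in\{0,\dots,k\}$ will be
\begin{equation}\label{vertex}
\rho^{(p)}_j=r\Big(\alpha_j-\frac{\alpha_1+\dots+\alpha_p}{p+1}\Big)\quad (j\le p),
\end{equation}
and $\rho^{(p)}_j=0$ for $j>p$. They solve $(K\rho)_j=r\alpha_j$ for $j\le p$. At equal fluxes, the filling $\rho_\tot/\alpha$ is $rp/(p+1)$.

Put $\xi_{j,x}=\sum_yQ(x,y)a_{j,y}$ and $N_\perp=\sum_{j,x}\xi_{j,x}^\dagger\xi_{j,x}$. The operator
\[
D=N_\perp+\sum_x n_x\,\mathbf 1(n_x>r)
\]
counts the particles outside the flat band and those on overfull sites. A state of the infinite lattice is \emph{stationary} if it is invariant under magnetic translations and under the phase rotation of each species. We call it a \emph{zero mode} if, in addition, $n_x\le r$ and $\langle\xi_{j,x}^\dagger\xi_{j,x}\rangle=0$ for all $j,x$.

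\begin{lemma}\label{zero}
Every zero mode satisfies $(K\rho)_j\le r\alpha_j$ for all $j$.
\end{lemma}

The proof combines two earlier ideas. In a clustered wave function, a full cluster sees a zero at every other particle~\cite{rr}. In a Coulomb gas, averaging particle positions over circles bounds the density~\cite{thoma}. To combine them in an arbitrary state, we must choose the cluster according to the state.

\begin{proof}
The zero modes form a compact face of the set of stationary states, so it suffices to treat an ergodic one. Let $\Omega$ be its vector in the GNS representation. The average of $n_{l,y}\Omega$ over the sites $y$ of a growing disc then converges to $\rho_l\Omega$~\cite{br}. We take $j=1$.

We use Jensen's formula in the following form. Let $u(w)e^{\pi\beta|w|^2/2}$ be an entire function with values in a Hilbert space. Suppose it has zeros of order at least $o_y$ at points $y$ with $0<|y-w_0|<R$. Then
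\begin{equation}\label{jensen}
\|u(w_0)\|^2\prod_y\Big(\frac{R}{|y-w_0|}\Big)^{2o_y}\le e^{\pi\beta R^2}\,\overline{\|u\|^2},
\end{equation}
where the bar is the average over the circle $|w-w_0|=R$. To see this, divide the entire function by the Blaschke factors of the zeros. Then use the subharmonicity of the logarithm of its norm and the concavity of the logarithm. We also need
\begin{equation}\label{area}
\sum_{y\in\Z^2,\,|y-w_0|<R}2\log\frac{R}{|y-w_0|}=\pi R^2+o(R^2)
\end{equation}
for $w_0\notin\Z^2$.

\emph{Step 1: clusters have at most $r$ particles.} For $z\in\mathbb C$ define
\[
\psi_l(z)=\sum_{x,y}G(z,y)\,G^+(y,x)\,a_{l,x}.
\]
Since $n_x\le r$, these operators are uniformly bounded. All annihilation operators commute, and $\tilde\psi_l(z)=e^{\pi\alpha_l|z|^2/2}\psi_l(z)$ is entire. On a lattice site, $\psi_l(x)=a_{l,x}-\xi_{l,x}$. Hence $\psi_l(x)$ and $a_{l,x}$ are interchangeable in any product of annihilators acting on $\Omega$.

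For nonnegative integers $c=(c_1,\dots,c_k)$, put
\[
\Gamma_c(w)=\prod_l\psi_l(w)^{c_l},\qquad \beta_c=\sum_lc_l\alpha_l,
\]
and $|c|=\sum_lc_l$. If $|c|=r+1$, the bounded function $\Gamma_c(w)\Omega$ vanishes on $\Z^2$, and $\beta_c<1$. Letting $R\to\infty$ in Eqs.~\eqref{jensen} and \eqref{area} shows that it vanishes identically.

\emph{Step 2: choice of the cluster.} Among all $c$ with $\Gamma_c(w)\Omega\not\equiv0$, first maximize $c_1$ and then maximize $|c|$. Write $\Gamma=\Gamma_c$, and let $\tilde\Gamma$ be the same product of the $\tilde\psi_l$. By Step 1, $|c|\le r$. By maximality,
\[
\tilde\Gamma(w)\tilde\psi_l(w)\Omega\equiv0\ \ \text{for all }l,\qquad
\tilde\psi_1(w)^{c_1+1}\Omega\equiv0 .
\]
Differentiating the second identity gives $\tilde\psi_1(w)^{c_1}\tilde\psi_1'(w)\Omega\equiv0$. Thus $\tilde\Gamma(w)\tilde\psi_l(y)\Omega$ vanishes on $y=w$ to order at least $K_{1l}$. The entire function
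\[
\tilde\Gamma(w)\,\tilde\psi_{l_1}(y_1)\cdots\tilde\psi_{l_n}(y_n)\,\Omega
\]
has these zeros on $n$ distinct hyperplanes. It is therefore divisible by $\prod_i(w-y_i)^{K_{1l_i}}$. In particular, the orders of the zeros add when several $y_i$ coincide.

\emph{Step 3: conditioning on the other particles.} Choose $w_0\notin\Z^2$ with $\Gamma(w_0)\Omega\ne0$. Let $m=(m_{l,y})$ be an occupation pattern of the sites with $|y-w_0|<R$, and let $\Pi_m$ be the projector on it. With $a^m=\prod a_{l,y}^{m_{l,y}}$ and $m!=\prod m_{l,y}!$, we have
\[
\|\Pi_m\Gamma(w)\Omega\|^2=\|\Pi_0\,a^m\,\Gamma(w)\Omega\|^2/m!\,.
\]
By Step 2, the vector on the right has a zero of order at least $\sum_lK_{1l}m_{l,y}$ at each of these sites $y$. We apply Eq.~\eqref{jensen} to it and sum over $m$. In the normalized state proportional to $\Gamma(w_0)\Omega$, this gives
\[
\langle e^{W}\rangle\le C_0\,e^{\pi\beta_cR^2},\quad
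W=\!\!\sum_{|y-w_0|<R}\!\!2\log\frac{R}{|y-w_0|}\,(n_{1,y}+n_y).
\]
Here $C_0=\sup_w\|\Gamma(w)\|^2/\|\Gamma(w_0)\Omega\|^2$ does not depend on $R$. By convexity, $\langle W\rangle\le\pi\beta_cR^2+\log C_0$.

\emph{Step 4: the limit $R\to\infty$.} The commutator $[n_{l,y},\Gamma(w_0)]$ tends to zero in norm as $|y|\to\infty$. The weight in $W$ is a positive superposition of indicator functions of discs. Ergodicity and Eq.~\eqref{area} thus give $\langle W\rangle/\pi R^2\to(K\rho)_1$, so $(K\rho)_1\le\beta_c$. At equal fluxes, $\beta_c\le r\alpha$ and we are done.

If $r=1$ and $\rho_1>0$, the cluster is one particle of species 1, and $\beta_c=\alpha_1$. The lemma therefore holds for each of the $q\le k$ species that are present. Summing over them gives $(q+1)\rho_\tot\le q\max_l\alpha_l$. Hence $\rho_\tot\le\min_l\alpha_l$, which is the claim for the absent species.
\end{proof}

The bound persists for states of finite energy. Let $N_j(B)$ and $N(B)$ count the particles of species $j$, and all particles, in a set $B$.

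\begin{lemma}\label{robust}
For every $\delta>0$ there are constants $C_\delta,L_\delta$ with the following property. In every state of finitely many bosons on $\Z^2$, with no restriction on occupations, every square $B$ of side $L\ge L_\delta$ satisfies
\[
\langle N_j(B)+N(B)\rangle\le(r\alpha_j+\delta)L^2+C_\delta\langle D\rangle .
\]
\end{lemma}

\begin{proof}
Otherwise, for some $j$, there are counterexamples with $C_\delta=L_\delta=s$ and $s\to\infty$. The left side is at most $2rL^2+2\langle D\rangle$, so $\langle D\rangle/L^2\le2r/(s-2)\to0$. Average each state over phases, and over the magnetic translations that bring a site of $B$ to the origin. In the averaged state, $\langle n_x\mathbf 1(n_x>r)\rangle$ and $\langle\xi_{l,x}^\dagger\xi_{l,x}\rangle$ are at most $\langle D\rangle/L^2$ at every site.

The first bound lets us extract a subsequence that converges locally, together with its one-body correlations, to a state with $n_x\le r$. The limit is stationary because $L\to\infty$. Since $Q$ has summable entries, the second bound makes it a zero mode. It has $(K\rho)_j\ge r\alpha_j+\delta$, contradicting Lemma~\ref{zero}.
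\end{proof}

Known wave functions attain the bound.

\begin{lemma}\label{trial}
For each $p$ there is a zero mode $\omega_p$ with densities $\rho^{(p)}$.
\end{lemma}

\begin{proof}
For a large area $\mathcal A$, let $M_j=\lfloor\rho_j^{(p)}\mathcal A/r\rfloor$. Consider the Halperin polynomial~\cite{halperin} with $M_j$ particles of species $j$,
\[
F_0=\prod_j\prod_{i<i'}(z^j_i-z^j_{i'})^2\prod_{j<l}\prod_{i,i'}(z^j_i-z^l_{i'}).
\]
Following Ref.~\cite{cgt}, multiply $r$ copies of $F_0$ in disjoint variables and symmetrize within each species. The result $F$ vanishes when $r+1$ coordinates coincide, since in each term two of them belong to the same copy. It is not identically zero: on groups of $r$ coincident particles of equal species, all surviving terms equal $F_0^r$. Multiplying by the Gaussians and restricting to the lattice gives a state with $\langle D\rangle=0$.

The degree of $F$ in a variable of species $j\le p$ is at most $(KM)_j\le\alpha_j\mathcal A$. Let $\varphi_m\propto z^me^{-\pi\alpha_j|z|^2/2}$ be the normalized orbitals. By Eq.~\eqref{frame}, the probability that a given particle is at $x$ is at most $\frac54\sum_{m\le\alpha_j\mathcal A}|\varphi_m(x)|^2$. This is $\frac54\alpha_j$ times the probability that a Poisson variable of mean $\pi\alpha_j|x|^2$ is at most $\alpha_j\mathcal A$. Its sum over the sites outside the centered disc of area $(1+\varepsilon)\mathcal A$ tends to zero as $\mathcal A\to\infty$. We average the state over this disc as in Lemma~\ref{robust}, and take limit points as $\mathcal A\to\infty$ and then $\varepsilon\to0$.
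\end{proof}

\parL{Density profiles}%
We now determine which layer a local chemical potential $u=(u_1,\dots,u_k)$ selects. Put $\bar u=(u_1+\dots+u_p)/(p+1)$. Given an energy scale $\lambda$ and a margin $\kappa>0$, we say that $u$ lies in \emph{window $p$} if all $|u_j|\le\lambda$ and
\begin{equation}\label{window}
u_j\ge\bar u+\kappa\lambda\ \ (j\le p),\qquad u_j\le\bar u-\kappa\lambda\ \ (j>p).
\end{equation}

\begin{theorem}\label{thm1}
Fix $k$, $r$, $n_{\max}$, the fluxes, the matrices $h_j$, and $\kappa,\delta>0$. There is $\eta>0$ with the following property. Let $B\subset\Lambda$ be a square of side $L$, let $T\ge0$ be the temperature, and suppose that for some $\lambda>0$:
\begin{enumerate}
\item[(a)] $\lambda\le\eta t$ and $T\le\eta\lambda$;
\item[(b)] $|v(n)|\le\eta\lambda$ for $n\le r$, and $v(n)\ge\lambda/\eta$ for $n>r$;
\item[(c)] $L\ge t/\eta\lambda$, and $|\mu_j(x)-u_j|\le\eta\lambda$ on $B$ for some $u$ in window $p$.
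\end{enumerate}
Then in the Gibbs state of $H$, or in any ground state if $T=0$, the mean densities in $B$ obey
\[
|\rho_j(B)-\rho_j^{(p)}|\le\delta\qquad\text{for all }j.
\]
The reduced state on $B$, extended by the vacuum, has $\langle D\rangle\le\delta L^2$.
\end{theorem}

The constant $\eta$ does not depend on $\Lambda$ or on the potential outside $B$. Compressible or gapless regions elsewhere therefore do not affect the conclusion.

\begin{proof}
Here $C$ denotes constants that depend only on $k$, $n_{\max}$ and the $h_j$. We compare the equilibrium state with the product of its restriction to $\Lambda\setminus B$ and the restriction of $\omega_p$ to $B$. The hopping terms across the boundary of $B$ have total norm at most $CtL$. By subadditivity, the replacement lowers the entropy by at most $CL^2$. Since $\sum_yh_j(x,y)a_{j,y}$ annihilates $\omega_p$, the kinetic energy of $\omega_p$ inside $B$ is at most $CtL$.

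Write $\rho=\rho(B)$ and $d=\langle D\rangle/L^2$ for the reduced equilibrium state. By $h_j\ge Q$, (a) and (b), its kinetic and interaction energy in $B$ is at least $\lambda L^2(d/\eta n_{\max}-\eta)$. The equilibrium state minimizes the free energy. Dividing the comparison by $\lambda L^2$ and using (a)--(c), we find
\begin{equation}\label{energy}
\frac{d}{\eta n_{\max}}+\frac{u\cdot(\rho^{(p)}-\rho)}{\lambda}\le C\eta .
\end{equation}
From $\sum_{j\le p}(u_j-\bar u)=\bar u$ we have the identity
\begin{align*}
u\cdot(\rho^{(p)}-\rho)={}&\sum_{j\le p}(u_j-\bar u)\,[r\alpha_j-(K\rho)_j]\\
&+\sum_{j>p}(\bar u-u_j)\rho_j .
\end{align*}
Choose $\varepsilon>0$. We have $L\ge\eta^{-2}\ge L_\varepsilon$ for small $\eta$, so Lemma~\ref{robust} gives
\[
s_j:=r\alpha_j-(K\rho)_j+\varepsilon+C_\varepsilon d\ge0 .
\]
Using Eq.~\eqref{window} and $\bar u\le\lambda$, Eq.~\eqref{energy} becomes
\begin{equation}\label{slack}
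\Big(\frac1{\eta n_{\max}}-C_\varepsilon\Big)d+\kappa\sum_{j\le p}s_j+\kappa\sum_{j>p}\rho_j\le C\eta+\varepsilon .
\end{equation}
Take $\eta\le\varepsilon$ so small that $1/\eta n_{\max}\ge2C_\varepsilon+1$. Then $d$, $C_\varepsilon d$ and every $s_j$ and $\rho_j$ in Eq.~\eqref{slack} are $O(\varepsilon)$. Hence $(K\rho)_j=r\alpha_j+O(\varepsilon)$ for $j\le p$. The upper left $p\times p$ block $K_p$ of $K$ is invertible, so $\rho=\rho^{(p)}+O(\varepsilon)$. Choosing $\varepsilon$ small completes the proof.
\end{proof}

We give two cakes at equal fluxes. In the first, $v(n)=0$ for $n\le r$ and all species feel one trap, $\mu_j(x)=\mu(x)-E_j$, with Zeeman energies $0=E_1<\dots<E_k$. Up to the margins, window $p$ is the interval
\begin{equation}\label{steps}
\mu^*_p<\mu(x)<\mu^*_{p+1},\qquad \mu^*_p=pE_p-\sum_{j<p}E_j ,
\end{equation}
with $\mu_0^*=-\infty$ and $\mu^*_{k+1}=\infty$. For $E_j=(j-1)Z$, the steps are at $0,2Z,5Z,9Z,\dots$. Inside a window, condition (c) can be met whenever $|\nabla\mu|\le\eta^2\lambda^2/2t$. Thus a weak and wide harmonic trap $\mu(x)=\mu_0(1-|x|^2/R^2)$ with $\mu_0>\mu_k^*$ holds $k$ concentric layers. Layer $p$ has its outer edge at $|x|=R(1-\mu_p^*/\mu_0)^{1/2}$.

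For $r=1$, which needs only two-body repulsion, the fillings are $\frac12,\frac23,\frac34,\dots$, those of the Laughlin and Halperin states. The first step between such layers was studied with model wave functions in Ref.~\cite{crepel}. For $r=2$, the fillings are $1,\frac43,\frac32,\dots$, those of the Moore--Read state~\cite{mr} and its non-Abelian spin-singlet generalizations~\cite{as,reijnders}. In general, the polynomial $F$ of layer $p$ is the $SU(p+1)_r$ state.

The second cake needs only one species. Take $\alpha<1/n_{\max}$ and
\[
v(n)=\sum_{q=1}^{n_{\max}-1}U_q\binom{n}{q+1},\qquad 0<U_1\ll U_2\ll\cdots\le t ,
\]
and put $U_0=0$. For each $r<n_{\max}$, Theorem~\ref{thm1} applies with $p=1$, $\kappa=\frac12$ and $\lambda=\mu>0$ wherever $2^rU_{r-1}/\eta\le\mu\le\eta U_r$. A single slowly varying $\mu(x)$ thus produces successive plateaux at $\nu=\frac12,1,\frac32,\dots$. This is the Read--Rezayi series~\cite{rr}, whose members are known zero modes of such lattice models~\cite{lbk}.

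We next turn to the hopping used in Ref.~\cite{source}. In the symmetric gauge it is
\[
(A\varphi)(x)=-\sum_{e=\pm1,\pm i}e^{-i\pi\alpha\,\mathrm{Im}(\bar xe)}\varphi(x+e).
\]
Let $\epsilon_0$ be the bottom of its spectrum.

\begin{theorem}\label{thm2}
Take $k$ species of hard-core bosons ($r=n_{\max}=1$, $v=0$) with $h_j=A-\epsilon_0$. For $\kappa,\delta>0$ there is $\eta>0$, independent of $\alpha$, with the following property. Suppose that
\[
t\alpha^3/\eta\le\lambda\le\eta t\alpha^2,\qquad T\le\eta\lambda\alpha,\qquad L\ge t/\eta\lambda\alpha ,
\]
and that $|\mu_j(x)-u_j|\le\eta\lambda$ on the square $B$ for some $u$ in window $p$. Then $|\rho_j(B)-\rho_j^{(p)}|\le\delta\alpha$ for all $j$.
\end{theorem}

Admissible $\lambda$ exist for all $\alpha\le\eta^2$. The proof is in the Appendix. For $k=1$, this is the Hamiltonian of Ref.~\cite{source} in the plane. Particle-hole conjugation combined with complex conjugation reverses the bare chemical potential $t\epsilon_0+\mu(x)$. It maps the plateaux at densities $0$ and $\alpha/2$ to plateaux at $1$ and $1-\alpha/2$. At small flux, this proves the sequence of four plateaux seen in that work. For $k>1$, the same hopping supports the $k$ layers of Eq.~\eqref{steps}.

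\parL{Topological signatures}%
The windows do not depend on the flux. We can therefore apply Theorem~\ref{thm1} to the same box at two fluxes $\alpha\ne\alpha'$, using the smaller of the two values of $\eta$. The local St\v{r}eda response~\cite{streda,repellin} in layer $p$ then satisfies
\begin{equation}\label{streda}
\left|\frac{\rho_\tot(B;\alpha')-\rho_\tot(B;\alpha)}{\alpha'-\alpha}-\frac{rp}{p+1}\right|\le\frac{2k\delta}{|\alpha'-\alpha|}.
\end{equation}
For fixed fluxes, the right side can be made as small as desired. Two density profiles thus give the fractional Hall response of all layers at once. Under Theorem~\ref{thm2}, the same holds with error $k\delta(\alpha+\alpha')/|\alpha'-\alpha|$, provided that $\mu$ is measured from the band bottom at each flux. The conjugate plateau has response $-1/2$.

For $r=1$, Theorem~\ref{thm1} also lets us change the flux of one species $l\le p$ alone. By Eq.~\eqref{vertex}, the response of species $j\le p$ is
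\begin{equation}
\mathcal C_{jl}=\delta_{jl}-\frac1{p+1}=(K_p^{-1})_{jl},
\end{equation}
with error at most $2\delta/|\alpha_l'-\alpha_l|$. Local densities therefore determine the whole $K$ matrix of the layer, which labels an Abelian topological order~\cite{wz}. In particular, adding flux to one species expels the others.

The proof of Theorem~\ref{thm1} uses the Hamiltonian outside $B$ only through the bound $CtL$ on the boundary terms. We may therefore change the flux in $B$ alone. Adding $\Phi=(\alpha'-\alpha)L^2$ flux quanta there raises the particle number in $B$ by $\Phi\, rp/(p+1)$, with the error of Eq.~\eqref{streda} per quantum. This is an equilibrium version of Laughlin's pump~\cite{laughlin}, for many flux quanta.

Finally, the layers have the clustering of the corresponding model states. Theorem~\ref{thm1} makes sites with more than $r$ particles rare. For $r\ge2$ and $p\ge1$, apply Lemma~\ref{robust} with $r-1$ in place of $r$ and tolerance $\alpha/2$. Since $(K\rho)_1$ is close to $r\alpha$, a positive fraction of the sites, bounded below as $\delta\to0$, carries exactly $r$ particles.

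\parL{Outlook}%
We have shown that the number of FQH layers in a trap is unlimited, and that layers at non-Abelian fillings can coexist with one another and with the Laughlin layer. Their densities, boundaries and Hall responses follow from the single inequality of Lemma~\ref{zero}.

The theorems have three limitations. First, the plateaux are flat to a prescribed accuracy, and we do not show that they are exactly flat at finite $\lambda/t$. Second, $\eta$ comes from a compactness argument and is not explicit, so we make no claim about the parameters $\alpha=2/7$, $L_y=7$ of Ref.~\cite{source}. Third, we prove neither a gap nor braiding statistics. The names given to the layers rest on the standard identification of the polynomials $F$, whose density, Hall response and clustering the layers share.

A natural next step is to remove the tolerance $\delta$ from Lemma~\ref{robust}, up to a boundary term. Equation~\eqref{slack} would then give exact bulk densities at finite coupling and zero temperature. The methods behind the recent gap theorems~\cite{openai,scheer,seidel} may help here. The structure of the interfaces between the layers also remains open.

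\parL{Appendix: Proof of Theorem~\ref{thm2}}%
Constants $C$ now depend only on $k$. We write $h=A-\epsilon_0$.

\emph{Step 1: the lowest band.} We use the semiclassical analysis of Harper's operator~\cite{hs,bellissard}, in the following form. For small $\alpha$, $\epsilon_0=-4+2\pi\alpha+O(\alpha^2)$. The spectrum of $A$ below $-4+4\pi\alpha$ lies in $[\epsilon_0,\epsilon_0+O(\alpha^3)]$, and its spectral projector $\Pi$ has trace $\alpha$ per site. In particular, $h\ge\pi\alpha(1-\Pi)$.

For $\varphi=fe^{-\pi\alpha|z|^2/2}\in\mathcal L_\alpha$, consider the entire function
\[
g_x(\zeta)=f(x+\zeta)\,e^{-\pi\alpha\bar x\zeta-\pi\alpha|x|^2/2}.
\]
It satisfies $g_x(0)=\varphi(x)$, $|g_x(\zeta)|=e^{\pi\alpha|\zeta|^2/2}|\varphi(x+\zeta)|$, and
\[
(A\sigma\varphi)(x)=-e^{-\pi\alpha/2}\sum_{e=\pm1,\pm i}g_x(e).
\]
The sum retains only the Taylor coefficients whose order is divisible by four. It therefore differs from $4g_x(0)$ by at most $C\alpha^2$ times the root mean square of $g_x$ on $|\zeta|=\alpha^{-1/2}$. We square, sum over $x$ and use Eq.~\eqref{frame} on shifted lattices. This gives $\|hP\|\le C\alpha^2$, and hence $\|(1-\Pi)P\|\le C\alpha$.

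Both projectors commute with magnetic translations, and $P$ has trace $\alpha$ per site, like the Landau level. The range projector of $\Pi P$ is equivalent to $P$ and lies below $\Pi$, so it equals $\Pi$. It follows that $\|\Pi-P\|=\|(1-\Pi)P\|\le C\alpha$. Then $Q\le2(1-\Pi)+C\alpha^2$, and splitting $PhP$ with $\Pi$ and $1-\Pi$ yields the second of the bounds
\begin{equation}\label{band}
h\ge\tfrac\pi2\alpha Q-C\alpha^3,\qquad PhP\le C\alpha^3 .
\end{equation}

\emph{Step 2: incompressibility uniformly in $\alpha$.} We claim that for each $\varepsilon>0$, all hard-core states supported in $B$ satisfy
\begin{equation}\label{uniform}
\langle N_j+N\rangle\le(1+\varepsilon)\alpha L^2+C_\varepsilon\alpha^{-1}\langle N_\perp\rangle ,
\end{equation}
once $\alpha$ is small and $\alpha L^2$ is large in terms of $\varepsilon$. By linearity we may take a pure state $\Psi$.

The idea is to transfer $\Psi$ to a coarser lattice with a fixed flux. Choose $\alpha'\le1/4$ with $\vartheta'=\vartheta(\alpha')\le\varepsilon$, and put $\ell=(\alpha'/\alpha)^{1/2}\ge1$. Define $(\sigma'\varphi)(x)=\ell\varphi(\ell x)$ and $S=\sigma'\sigma^\dagger/(1+\vartheta')$. By Eq.~\eqref{frame},
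\[
(1-4\varepsilon)P\le S^\dagger S\le1 .
\]
Send every boson through a beam splitter with transmission matrix $S$, and discard the reflected part. The new state lies in the flat band at flux $\alpha'$. Its normal-ordered correlations are those of the operators $\ell\chi_j(\ell x)/(1+\vartheta')$ in $\Psi$, where $\chi_j(z)=\sum_yG(z,y)a_{j,y}$.

Since $n\mathbf 1(n>1)\le n(n-1)$, the value $D'$ of $\langle D\rangle$ in the new state obeys
\begin{align*}
D'&\le\ell^4\sum_{j,l,x}\|\chi_j(\ell x)\chi_l(\ell x)\Psi\|^2\\
&\le\tfrac32\ell^2\sum_{j,l,x}\|\chi_j(x)\chi_l(x)\Psi\|^2 .
\end{align*}
The second line is Eq.~\eqref{frame} at fluxes $2\alpha'$ and $2\alpha$, applied to the vector-valued element $\chi_j(z)\chi_l(z)\Psi$ of $\mathcal L_{2\alpha}$. On a lattice site, put $\gamma_j=a_j-\chi_j$. Then
\[
\chi_j\chi_l=a_ja_l-a_j\gamma_l-\chi_l\gamma_j .
\]
On hard-core states, $a_ja_l=0$, $\|a_j\|\le1$ and $\|\chi_l\|\le\sum_y|G(x,y)|\le4$. Moreover, $(1-\sigma\sigma^\dagger)^2\le Q+\vartheta(\alpha)^2$. Hence
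\[
D'\le C\ell^2\langle N_\perp+\vartheta(\alpha)^2N\rangle .
\]

The kernel $G$ is Gaussian on the scale $\alpha^{-1/2}$. By Schur's test, all but $o(1)\langle N\rangle$ of the new particles lie in a square of side $(1+\varepsilon)L/\ell$ as $\alpha L^2\to\infty$. Lemma~\ref{robust} for this square, at flux $\alpha'$ and with tolerance $\varepsilon\alpha'$, gives
\begin{align*}
&(1-4\varepsilon)\langle N_j+N-2N_\perp\rangle-o(1)\langle N\rangle\\
&\quad\le(1+\varepsilon)^3\alpha L^2+C_\varepsilon\ell^2\langle N_\perp+\vartheta(\alpha)^2N\rangle .
\end{align*}
Since $\ell^2\le1/\alpha$ and $\vartheta(\alpha)^2/\alpha\to0$, Eq.~\eqref{uniform} follows after renaming $\varepsilon$.

\emph{Step 3: energy comparison.} The finite states in Lemma~\ref{trial} lie in the range of $P$. By Eq.~\eqref{band}, their kinetic energy is at most $Ct\alpha^3$ per particle, so that of $\omega_p$ is at most $Ct\alpha^4$ per site. We repeat the comparison in the proof of Theorem~\ref{thm1}, now with $d=\langle N_\perp\rangle/\alpha^2L^2$, and divide by $\lambda\alpha L^2$. Equation~\eqref{band} and the hypotheses give
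\[
\frac d\eta+\frac{u\cdot(\rho^{(p)}-\rho)}{\lambda\alpha}\le C\eta\Big(1+\frac{\rho_\tot}{\alpha}\Big).
\]
The hypotheses also force $\alpha\le\eta^2$ and $\alpha L^2\ge\eta^{-4}$, so Eq.~\eqref{uniform} applies for small $\eta$. It reads $(K\rho)_j/\alpha\le1+\varepsilon+C_\varepsilon d$. This bounds $\rho_\tot/\alpha$, whose contribution proportional to $d$ is absorbed on the left. We obtain Eq.~\eqref{slack} for the rescaled densities $\rho/\alpha$, with constants independent of $\alpha$, and conclude as before.\hfill$\square$

\end{document}
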